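\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ent}{\mathrm H}
\newcommand{\dd}{\,\mathrm d}

\title{Functional inequalities along Wasserstein geodesics\\ beyond log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Talagrand's inequality $T_2$ is known to hold along the Wasserstein geodesic joining two strongly log-concave measures. We show that it survives the loss of log-concavity. If $\mu_0$ is $\kappa_0$-strongly log-concave, and $\mu_1$ has an $L$-Lipschitz log-density with respect to a $\kappa_1$-strongly log-concave measure, then
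\[
 W_2(\mu_t,\nu)\leq 32\sqrt{1+L^2/\kappa_1}\;e^{L^2/\kappa_1}
 \left(\frac{1-t}{\sqrt{\kappa_0}}+\frac t{\sqrt{\kappa_1}}\right)\sqrt{\Ent(\nu\mid\mu_t)}
\]
for all $\nu$. The dimension and $L$ are arbitrary, and no upper bound on the Hessians of the potentials is assumed. A small Lipschitz perturbation of $\mu_0$ is allowed as well. In contrast, the Holley--Stroock principle for bounded perturbations is false along geodesics. We construct a smooth planar density, within a factor $64$ of the standard Gaussian, such that no interior point of the geodesic between the two satisfies a Poincar\'e inequality. For Cheeger's inequality, any factor larger than $1$ suffices.
\end{abstract}

\section{Introduction}

This paper asks how much convexity of the endpoint potentials is needed for a functional inequality to hold along a Wasserstein geodesic. For a single measure, the usual way to go beyond strong log-concavity is to perturb the potential by a Lipschitz function or by a bounded function. Both operations preserve the Poincar\'e and Talagrand inequalities with dimension-free constants. We show that they behave differently along geodesics. An arbitrary Lipschitz perturbation of one endpoint preserves these inequalities, whereas a bounded perturbation can destroy them at every interior time.

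The problem goes back to a question of Aishwarya and Rotem \cite[Question~1.6]{AR}. Han and Zhu \cite{HZ1} answered it by a sharp Poincar\'e inequality along the geodesic $(\mu_t)$ between a $\kappa_0$- and a $\kappa_1$-strongly log-concave measure. Gozlan, Malamut and Waldspurger \cite{GMW} strengthened this to
\begin{equation}\label{eq:GMW}
 W_2(\mu_t,\nu)\leq\sqrt2\,c_t\sqrt{\Ent(\nu\mid\mu_t)},
 \qquad c_t=\frac{1-t}{\sqrt{\kappa_0}}+\frac t{\sqrt{\kappa_1}}.
\end{equation}
They also proved that no convexity is needed on the line. In the plane, they found two singular measures satisfying $T_2$ whose interpolants have disconnected support. These results leave open the case of endpoints with densities that are not log-concave, in dimension at least two.

We call a probability measure on $\R^n$ \emph{$(\kappa,L)$-weakly log-concave} if its density is $e^{-V-h}$, where $V-\kappa|\cdot|^2/2$ is convex and $h$ is $L$-Lipschitz. The size of the perturbation is measured by $\ell=L/\sqrt\kappa$. Such a measure may have several modes, bounded support, and curvature unbounded from below. Gaussian convolutions of compactly supported measures are examples, and so are densities with Lipschitz logarithm on convex bodies. Our first result, Theorem~\ref{thm:main}, gives
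\begin{equation}\label{eq:intro}
 W_2(\mu_t,\nu)\leq32\sqrt{1+\delta}\,e^{\delta}\,c_t\sqrt{\Ent(\nu\mid\mu_t)},
 \qquad\delta=\ell_0^2+\ell_1^2,
\end{equation}
for weakly log-concave endpoints with $\ell_0\ell_1e^{\delta/2}\leq1/23$. In particular, $\ell_1$ is unrestricted when $\mu_0$ is strongly log-concave. The constant has to grow exponentially in $\delta$, see Remark~\ref{rem:exp}.

Weakly log-concave measures are Lipschitz images of the Gaussian measure \cite{FMS,BP}, so the endpoints themselves satisfy $T_2$. If the convex part of the potential of $\mu_0$ also has a Hessian bounded from above, Gw\'o\'zd\'z's extension \cite{Gw} of Caffarelli's theorem \cite{Caf} shows that the optimal map is Lipschitz. This gives an inequality along the geodesic, with a constant depending on that upper bound. Like \eqref{eq:GMW}, estimate \eqref{eq:intro} requires no such bound, and the optimal map need not be Lipschitz in either direction.

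The proof of \eqref{eq:GMW} applies an inequality of Kolesnikov \cite{Kol} at each endpoint separately. That inequality comes from convexity of the potential and is fragile: its linearized form can fail for continuous densities arbitrarily close to the uniform density on a square \cite{HZ2}. We do not try to prove it for the perturbed endpoint. Instead, we reweight the optimal plan so that this endpoint becomes log-concave, which moves the perturbation to the other endpoint. There it has no useful regularity. However, it enters the estimates only through its increments, and these are controlled at the endpoint that is now log-concave.

\medskip

Our second result concerns bounded perturbations. These preserve the logarithmic Sobolev inequality, by the Holley--Stroock principle \cite{HS}, and also $T_2$, by a theorem of Gozlan, Roberto and Samson \cite{GRS}. One might therefore expect \eqref{eq:GMW} to persist with a larger constant. Theorem~\ref{thm:counter} shows that it does not. For every $n\geq2$, there is a measure $\mu_1$ with smooth density such that, along the geodesic starting from the standard Gaussian measure $\gamma$,
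\begin{equation}\label{eq:intro-counter}
 \tfrac1{64}\gamma\leq\mu_1\leq64\gamma,
 \qquad\text{and}\qquad C_P(\mu_t)=\mathsf T_2(\mu_t)=\infty\quad\text{for all }0<t<1.
\end{equation}
Each $L^p$ Poincar\'e inequality can be destroyed in the same way. Unlike in \cite{GMW}, the obstruction is not topological, since every $\mu_t$ has a smooth positive density on $\R^n$.

Two questions are not settled here. We do not know whether $T_2$ holds along the geodesic when $\ell_0$ and $\ell_1$ are both large. Nor do we determine the smallest constant that can replace $64$ in \eqref{eq:intro-counter}.

Section~\ref{sec:positive} is devoted to \eqref{eq:intro}, and Section~\ref{sec:counter} to bounded perturbations.

\subsection*{Notation}
We write $\Pp_2(\R^n)$ for the probability measures with finite second moment, $W_2$ for the quadratic Wasserstein distance, and $T_\#\mu$ for the image of $\mu$ under $T$. If $\nu=f\mu$, the relative entropy is
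\[
 \Ent(\nu\mid\mu)=\int\Psi(f)\dd\mu,\qquad\Psi(s)=s\log s-s+1\geq0,
\]
and it is $+\infty$ if $\nu\not\ll\mu$. It is jointly convex, and it does not increase when both measures are pushed forward by the same map. The optimal constants in
\[
 W_2^2(\mu,\nu)\leq\mathsf T_2(\mu)\Ent(\nu\mid\mu),
 \qquad
 \inf_{c\in\R}\int|F-c|^p\dd\mu\leq\mathsf C_p(\mu)\int|\nabla F|^p\dd\mu
\]
take values in $[0,\infty]$. Here $F$ ranges over bounded $C^1$ functions with bounded gradient. The case $p=1$ is Cheeger's inequality, and $C_P=\mathsf C_2$ is the Poincar\'e constant. Linearization gives $2C_P\leq\mathsf T_2$, see \cite{GL}.

A probability measure $e^{-V}\dd x$ is $\kappa$-strongly log-concave, with $\kappa>0$, if $V:\R^n\to(-\infty,+\infty]$ is lower semicontinuous and $V-\kappa|\cdot|^2/2$ is convex. The same conventions on $V$ apply in the definition of weak log-concavity.

We call $\pi\in\Pp_2(\R^n\times\R^n)$ a \emph{Brenier plan} if its marginals $\pi_0,\pi_1$ are absolutely continuous and $x_1=\nabla\Phi(x_0)$ holds $\pi$-almost everywhere, for some convex function $\Phi$. By Brenier's theorem \cite[Theorem~2.12]{Vil}, these are the optimal couplings of absolutely continuous measures in $\Pp_2(\R^n)$, and $x_0=\nabla\Phi^*(x_1)$ also holds $\pi$-almost everywhere. The geodesic from $\pi_0$ to $\pi_1$ is $(A_t)_\#\pi$, where $A_t(x_0,x_1)=(1-t)x_0+tx_1$.

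\section{Talagrand inequality for weakly log-concave endpoints}\label{sec:positive}

\begin{theorem}[Talagrand interpolation under Lipschitz perturbations]\label{thm:main}
For $i=0,1$, let $\mu_i$ be a $(\kappa_i,L_i)$-weakly log-concave measure on $\R^n$. Set $\ell_i=L_i/\sqrt{\kappa_i}$ and $\delta=\ell_0^2+\ell_1^2$, and assume that
\begin{equation}\label{eq:hyp}
 \ell_0\ell_1e^{\delta/2}\leq\tfrac1{23}.
\end{equation}
This holds for every $L_1$ when $L_0=0$. Then the geodesic between $\mu_0$ and $\mu_1$ satisfies
\[
 \sqrt{\mathsf T_2(\mu_t)}\leq32\sqrt{1+\delta}\,e^\delta
 \left(\frac{1-t}{\sqrt{\kappa_0}}+\frac t{\sqrt{\kappa_1}}\right),\qquad t\in[0,1].
\]
\end{theorem}

We use the following inequality of Kolesnikov \cite{Kol}, in the form given in \cite[Lemma~2.2]{GMW}.

\begin{lemma}[Two-map inequality]\label{lem:two-map}
Let $B$ be a random vector whose law is absolutely continuous and belongs to $\Pp_2(\R^n)$. Let $\alpha,\beta$ be convex functions such that $\nabla\alpha(B)\sim\sigma$ and $\nabla\beta(B)\sim\nu$, where $\sigma$ is $\kappa$-strongly log-concave and $\nu\in\Pp_2(\R^n)$. Then
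\[
 \E|\nabla\alpha(B)-\nabla\beta(B)|^2\leq\frac2\kappa\Ent(\nu\mid\sigma).
\]
\end{lemma}

We also use the coupling introduced in \cite[proof of Theorem~2.1]{GMW}. Let $\pi$ be a Brenier plan with potential $\Phi$, and let $\rho\ll\pi$ be a probability measure with finite second moment. Then $\rho$ is a Brenier plan with the same potential. Let $\nabla b$ be the optimal map from $\pi_0$ to $\rho_1$, and set
\begin{equation}\label{eq:coupling}
 X_0\sim\pi_0,\qquad X_1=\nabla\Phi(X_0),\qquad Y_1=\nabla b(X_0),\qquad Y_0=\nabla\Phi^*(Y_1).
\end{equation}
The pairs $X=(X_0,X_1)$ and $Y=(Y_0,Y_1)$ have laws $\pi$ and $\rho$. Since $X_0=\nabla b^*(Y_1)$ almost surely, the coupling has two further properties.
\begin{itemize}
\item[(a)] There is a Borel map $R$ with $X=R(Y)$ almost surely.
\item[(b)] For $i=0,1$, both $X_i$ and $Y_i$ are gradients of convex functions evaluated at a common absolutely continuous, square integrable vector $B_i$. Indeed, one can take $B_0=Y_1$ and $B_1=X_0$.
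\end{itemize}

The main step is the next lemma. It requires a marginal of $\pi$ to be log-concave only after a reweighting, which may depend on both variables.

\begin{lemma}[Weighted two-map inequality]\label{lem:weighted}
Let $\pi,\rho,X,Y$ be as above, let $i\in\{0,1\}$, and let $k:\R^n\times\R^n\to[0,M]$ be a Borel function. Assume that the marginal of index $i$ of $e^{-k}\pi$ is a multiple of a $\kappa$-strongly log-concave measure. Then
\begin{equation}\label{eq:weighted}
 \E|X_i-Y_i|^2\leq\frac{2e^M}\kappa\Bigl(2\Ent(\rho\mid\pi)+\E|k(X)-k(Y)|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=f\pi$ and $m=\int e^{-k}\dd\pi$. Replace the underlying probability $\mathbb P$ by
$\widetilde{\mathbb P}=m^{-1}e^{-k(X)}\mathbb P$. By (a), the laws of $X$ and $Y$ under $\widetilde{\mathbb P}$ are
\[
 \tilde\pi=m^{-1}e^{-k}\pi
 \qquad\text{and}\qquad
 \tilde\rho=fr\,\tilde\pi,\quad\text{where } r=e^{k-k\circ R}.
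\]
Property (b) still holds under $\widetilde{\mathbb P}$, and $\tilde\pi_i$ is $\kappa$-strongly log-concave. Lemma~\ref{lem:two-map} therefore gives
\begin{equation}\label{eq:tilted}
 \frac{e^{-M}}m\,\E|X_i-Y_i|^2
 \leq\widetilde\E|X_i-Y_i|^2
 \leq\frac2\kappa\Ent(\tilde\rho_i\mid\tilde\pi_i)
 \leq\frac2{\kappa m}\int\Psi(fr)e^{-k}\dd\pi.
\end{equation}
Expanding both sides, one checks that for $f\geq0$ and $r>0$,
\[
 \Psi(fr)+r\Psi(f/r)=(1+r)\Psi(f)+f(r-1)\log r.
\]
Drop the nonnegative term $r\Psi(f/r)$ and multiply by $e^{-k}$. Since $s\mapsto e^{-s}$ is at most $1$ and is $1$-Lipschitz on $[0,\infty)$, we obtain
\begin{align*}
 \Psi(fr)e^{-k}
 &\leq\bigl(e^{-k}+e^{-k\circ R}\bigr)\Psi(f)+f\bigl(e^{-k\circ R}-e^{-k}\bigr)(k-k\circ R)\\
 &\leq2\Psi(f)+f\,(k-k\circ R)^2.
\end{align*}
The integral of the last expression against $\pi$ is $2\Ent(\rho\mid\pi)+\E|k(Y)-k(X)|^2$. Inserting this in \eqref{eq:tilted} proves \eqref{eq:weighted}.
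\end{proof}

We shall apply Lemma~\ref{lem:weighted} to a reweighted plan and then return to the original one. This last step is a form of the bounded perturbation theorem of \cite{GRS}. We give a direct proof of the version we need.

\begin{lemma}[Change of reference measure]\label{lem:change}
Let $\pi,\pi',\rho\in\Pp_2(\R^N)$, with $a\pi\leq\pi'$ and $a'\pi'\leq\pi$ for some $a,a'\in(0,1]$. Then $\rho'=\pi'+a(\rho-\pi)$ belongs to $\Pp_2(\R^N)$ and $\Ent(\rho'\mid\pi')\leq a\Ent(\rho\mid\pi)$. Moreover, for every linear map $A$,
\[
 W_2(A_\#\pi,A_\#\rho)\leq\frac2{a\sqrt{a'}}\,W_2(A_\#\pi',A_\#\rho').
\]
\end{lemma}

\begin{proof}
We can write $\pi'=a\pi+(1-a)\pi''$ for some probability measure $\pi''$. Then $\rho'=a\rho+(1-a)\pi''$, and the entropy bound follows from joint convexity.

All the relations between the four measures are preserved by $A_\#$, so we may take $A=\id$. Set $q=aa'$ and, for integers $j\geq0$,
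\[
 \rho^{(j)}=(1-q)^j\pi+\bigl(1-(1-q)^j\bigr)\rho,\qquad m_j=a'(1-q)^j.
\]
Then $\rho^{(j)}\geq m_j\pi'$ and $\rho^{(j+1)}-\rho^{(j)}=m_j(\rho'-\pi')$. We can thus pass from $\rho^{(j)}$ to $\rho^{(j+1)}$ by transporting $m_j\pi'$ onto $m_j\rho'$ and leaving the remaining mass in place. Hence
\[
 W_2(\rho^{(j)},\rho^{(j+1)})\leq\sqrt{m_j}\,W_2(\pi',\rho').
\]
In the same way, $W_2^2(\rho^{(j)},\rho)\leq(1-q)^jW_2^2(\pi,\rho)$, which tends to $0$. Since $\rho^{(0)}=\pi$, the conclusion follows from the triangle inequality and
\[
 \sum_{j\geq0}\sqrt{m_j}=\frac{\sqrt{a'}}{1-\sqrt{1-q}}\leq\frac{2\sqrt{a'}}q.\qedhere
\]
\end{proof}

Finally, a Lipschitz perturbation can be made bounded at the price of half the curvature. This is a sup-convolution variant of an argument of Miclo presented in \cite{BGMZ}.

\begin{lemma}\label{lem:decomposition}
Let $\mu$ be $(\kappa,L)$-weakly log-concave. There is a $2L$-Lipschitz function $g:\R^n\to[0,L^2/\kappa]$ such that $e^{-g}\mu$ is a multiple of a $\kappa/2$-strongly log-concave measure.
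\end{lemma}

\begin{proof}
Write $\mu=e^{-V-h}\dd x$ and set $\bar h(x)=\sup_z\{h(x+z)-\kappa|z|^2/4\}$. This function is $L$-Lipschitz, and
\[
 0\leq\bar h-h\leq\sup_{s\geq0}\bigl(Ls-\kappa s^2/4\bigr)=L^2/\kappa.
\]
Moreover, $\bar h+\kappa|\cdot|^2/4$ is a supremum of affine functions. Therefore $V+\bar h-\kappa|\cdot|^2/4$ is convex, and we can take $g=\bar h-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi$ be the optimal coupling of $\mu_0$ and $\mu_1$, and let $g_0,g_1$ be given by Lemma~\ref{lem:decomposition}. Fix $\nu=f\mu_t$ with $H=\Ent(\nu\mid\mu_t)<\infty$, and set $\rho=(f\circ A_t)\pi$. Then
\[
 (A_t)_\#\rho=\nu,\qquad\Ent(\rho\mid\pi)=H.
\]
Each $\mu_i$ is bounded by a multiple of a strongly log-concave measure, so $\int e^{c|x|^2}\dd\pi<\infty$ for some $c>0$. As $H$ is finite, it follows that $\rho$ has a finite second moment.

Consider the Brenier plan
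\[
 \pi'=Z^{-1}e^{-g_0(x_0)-g_1(x_1)}\pi,
\]
where $Z\in[e^{-\delta},1]$ is the normalizing constant. Lemma~\ref{lem:change} applies with $a=e^{-\delta}/Z$ and $a'=Z$. Let $\rho'$ be the measure it provides, so that $H'=\Ent(\rho'\mid\pi')\leq aH$. Let $(X,Y)$ be the coupling \eqref{eq:coupling} of $\pi'$ and $\rho'$, and set
\[
 d_i=\kappa_i\,\E|X_i-Y_i|^2<\infty,\qquad i=0,1.
\]

Fix $i\in\{0,1\}$ and let $j=1-i$. The function $k(x_0,x_1)=\ell_j^2-g_j(x_j)$ takes values in $[0,\ell_j^2]$, and $e^{-k}\pi'$ is a multiple of $e^{-g_i(x_i)}\pi$. The marginal of index $i$ of the latter is $e^{-g_i}\mu_i$, which is a multiple of a $\kappa_i/2$-strongly log-concave measure. The increments of $k$ involve only the other endpoint:
\[
 \E|k(X)-k(Y)|^2\leq4L_j^2\,\E|X_j-Y_j|^2=4\ell_j^2d_j.
\]
Lemma~\ref{lem:weighted} thus gives
\begin{equation}\label{eq:system}
 d_i\leq8e^{\ell_j^2}H'+16\,\ell_j^2e^{\ell_j^2}d_j.
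\end{equation}
Substituting the same inequality with $i$ and $j$ exchanged, we get
\[
 d_i\leq\bigl(8+128\,\ell_j^2\bigr)e^\delta H'+256\,\ell_0^2\ell_1^2e^\delta d_i.
\]
By \eqref{eq:hyp}, the coefficient of $d_i$ on the right is at most $256/529<1/2$. Hence $d_i\leq256(1+\delta)e^\delta aH$ for $i=0,1$, and
\[
 W_2\bigl((A_t)_\#\pi',(A_t)_\#\rho'\bigr)
 \leq(1-t)\sqrt{\frac{d_0}{\kappa_0}}+t\sqrt{\frac{d_1}{\kappa_1}}
 \leq16\,c_t\sqrt{(1+\delta)e^\delta aH}.
\]
Since $aa'=e^{-\delta}$, Lemma~\ref{lem:change} yields
\[
 W_2(\mu_t,\nu)\leq\frac{32\,c_t}{\sqrt{aa'}}\sqrt{(1+\delta)e^\delta H}
 =32\sqrt{1+\delta}\,e^\delta c_t\sqrt H.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:exp}
The exponential dependence on $\delta$ cannot be avoided, although the coefficient in our exponent is not optimized. On the line, take $\mu_0=\gamma$ and $\mu_1$ proportional to $e^{-y^2/2+\ell|y|}\dd y$, with $\ell\geq1$. Under $\mu_1$, the function $\max(-1,\min(1,\ell y))$ has variance at least $1/2$ and energy at most $3\ell e^{-\ell^2/2}$. The monotone map from $\mu_t$ to $\mu_1$ is $t^{-1}$-Lipschitz, so
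\[
 \mathsf T_2(\mu_t)\geq2t^2C_P(\mu_1)\geq\frac{t^2}{3\ell}\,e^{\ell^2/2}.
\]
\end{remark}

\begin{remark}
A log-concave density supported in the centered ball of radius $R$ is $(\kappa,\kappa R)$-weakly log-concave for every $\kappa>0$, as one sees by taking $h=-\kappa\min(|x|,R)^2/2$. Its parameter $\ell=R\sqrt\kappa$ can be made as small as \eqref{eq:hyp} requires. Theorem~\ref{thm:main} therefore covers the geodesic from any compactly supported log-concave density to any density with Lipschitz logarithm on a convex body. The resulting constant depends only on the two diameters and on the Lipschitz constant.
\end{remark}

\section{A counterexample for bounded perturbations}\label{sec:counter}

We now show that ``Lipschitz'' cannot be replaced by ``bounded'' in Theorem~\ref{thm:main}, even if $\mu_0$ is Gaussian and $\mu_1$ is smooth.

\begin{theorem}[Failure of the Holley--Stroock principle along geodesics]\label{thm:counter}
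Let $n\geq2$ and $1\leq p<\infty$. Let $\Lambda=4^{p+1}$ if $p>1$, and let $\Lambda>1$ be arbitrary if $p=1$. There is a probability measure $\mu_1$ on $\R^n$ with
\[
 \Lambda^{-1}\gamma\leq\mu_1\leq\Lambda\gamma,
\]
such that the optimal map from $\mu_0=\gamma$ to $\mu_1$ is a $C^\infty$ diffeomorphism and
\[
 \mathsf C_q(\mu_t)=\infty\qquad\text{for all }0<t<1\text{ and }1\leq q\leq p.
\]
If $p\geq2$, then also $\mathsf T_2(\mu_t)=\infty$ for $0<t<1$.
\end{theorem}

Both endpoints are comparable to $\gamma$, so they satisfy $T_2$ and every $L^q$ Poincar\'e inequality.

The construction is planar. We parametrize the graph of the optimal map by the first coordinate of the target and the second coordinate of the source. This is the classical partial Legendre transform, see for instance \cite{DS}. In these coordinates, the area elements of the source and the target have the form
\[
 w=1+\partial_{11}\eta,\qquad v=1-\partial_{22}\eta,
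\]
and the Jacobian of the optimal map is $v/w$. We shall keep this ratio bounded above and below, while making the weight $w$ nearly disconnect a square from its surroundings. For this we use iterated laminates, a standard tool of convex integration \cite{MS,AFS}.

\subsection{A relaxed energy}

Fix $\lambda<\Lambda$, with $\lambda>4^{p+1}-3$ if $p>1$, and $\lambda>1$ if $p=1$. Consider the open convex cone
\[
 \K=\{(w,v):w>0,\ \lambda^{-1}w<v<\lambda w\}.
\]
A \emph{state} is a triple $S=(w,v,\xi)\in\K\times\R^2$. Given a bounded open set $O\subset\R^2$, a pair of functions $\eta,u\in C_c^\infty(O)$ is \emph{admissible for $S$} if $(w+\partial_{11}\eta,v-\partial_{22}\eta)\in\K$ at every point. With $Q=(-1,1)^2$, we set
\[
 I_O(S;\eta,u)=\int_O(w+\partial_{11}\eta)\,|\xi+\nabla u|^p\dd y,
 \qquad
 E(S)=\inf\frac{I_Q(S;\eta,u)}{|Q|},
\]
where the infimum runs over admissible pairs on $Q$. Directly from the definition, for $s>0$ and $r\in\R$,
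\begin{equation}\label{eq:homogeneity}
 0\leq E(w,v,\xi)\leq w|\xi|^p,\qquad E(sw,sv,r\xi)=s|r|^pE(w,v,\xi).
\end{equation}

\begin{lemma}[Lamination]\label{lem:lamination}
Let $S$ be a state.
\begin{itemize}
\item[(i)] For every bounded open set $O$ and every $\varepsilon>0$, there is an admissible pair on $O$ with $\|\nabla\eta\|_\infty\leq\varepsilon$ and $I_O(S;\eta,u)\leq E(S)|O|+\varepsilon$.
\item[(ii)] Let $\omega\in\R^2\setminus\{0\}$, let $s,r\in\R$, and set $D=(s\omega_1^2,-s\omega_2^2,r\omega)$. If $S+D$ and $S-D$ are states, then
\[
 E(S)\leq\tfrac12E(S+D)+\tfrac12E(S-D).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take a nearly optimal pair $(\eta,u)$ on $Q$. On each square $c+\tau Q\subset O$ of a grid of mesh $2\tau$, place the rescaled pair
\[
 \bigl(\tau^2\eta((y-c)/\tau),\ \tau u((y-c)/\tau)\bigr),
\]
and extend by zero. The rescaling preserves admissibility and the mean energy. Outside these squares, the integrand is the constant $w|\xi|^p$. As $\tau\to0$, the measure of the uncovered part of $O$ tends to $0$, and the gradient of the first function tends to $0$ uniformly.

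(ii) Fix $\varepsilon\in(0,1/2)$. Choose a smooth $1$-periodic function $\theta:\R\to[-1,1]$ with mean zero, equal to $\pm1$ on open intervals $J_\pm$ of length $1/2-\varepsilon$. Let $\Theta$ be periodic with $\Theta''=\theta$. Choose $\chi\in C_c^\infty(Q;[0,1])$ equal to $1$ on $(1-\varepsilon)Q$, and set
\[
 \eta=sM^{-2}\chi\,\Theta(M\omega\cdot y),\qquad u=rM^{-1}\chi\,\Theta'(M\omega\cdot y).
\]
As $M\to\infty$, we have, uniformly in $y$,
\[
 (w+\partial_{11}\eta,\ v-\partial_{22}\eta,\ \xi+\nabla u)=S+\chi\,\theta(M\omega\cdot y)\,D+O(M^{-1}).
\]
The segment $[S-D,S+D]$ is a compact subset of the open set $\K\times\R^2$. For large $M$, the pair is therefore admissible, and the integrand is bounded by a constant depending only on $S$, $D$ and $p$. The left-hand side is exactly $S\pm D$ on the open sets
\[
 O_\pm=\{y\in(1-\varepsilon)Q:M\omega\cdot y\in J_\pm+\mathbb Z\},
\]
whose measures tend to $(1/2-\varepsilon)(1-\varepsilon)^2|Q|$. Add to $(\eta,u)$ the pairs given by (i) for $S\pm D$ on $O_\pm$. The sum is admissible for $S$, and so
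\[
 E(S)\leq\tfrac12E(S+D)+\tfrac12E(S-D)+C\varepsilon,
\]
with $C$ independent of $\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{proposition}[Vanishing of the relaxed energy]\label{prop:vanishing}
For the standard basis $e_1,e_2$ of $\R^2$, we have $E(1,1,e_1)=E(1,1,e_2)=0$.
\end{proposition}

\begin{proof}
Write $N(\xi)=E(1,1,\xi)$. By Lemma~\ref{lem:lamination}(ii) with $s=0$, this function is midpoint convex. It is also even and locally bounded, and hence convex.

\emph{The case $p>1$.} Set $m=\max(N(e_1),N(e_2))$ and $a=4^{-p}$, and let $\sigma=\pm1$. All the triples below are states, because $(4-3a)/a=4^{p+1}-3<\lambda$. Lamination with $\omega=(1,-\sigma)$, $s=1-a$ and $r=1$ gives
\[
 N(e_1+\sigma e_2)\leq\tfrac12E(2-a,a,2e_1)+\tfrac12E(a,2-a,2\sigma e_2).
\]
We laminate the first state on the right with $\omega=e_1$, and the second with $\omega=e_2$. Using \eqref{eq:homogeneity},
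\begin{align*}
 E(2-a,a,2e_1)&\leq\tfrac12E(a,a,4e_1)+\tfrac12E(4-3a,a,0)\leq\tfrac12a\,4^pm=\tfrac m2,\\
 E(a,2-a,2\sigma e_2)&\leq\tfrac12E(a,a,4\sigma e_2)+\tfrac12E(a,4-3a,0)\leq\tfrac m2.
\end{align*}
Thus $N\leq m/2$ at the four points $\pm e_1\pm e_2$. Their convex hull contains $e_1$ and $e_2$, so $m\leq m/2$. Since $m$ is finite, $m=0$.

\emph{The case $p=1$.} Fix $\alpha>0$ so small that $[1-2\alpha,1+2\alpha]^2\subset\K$. For $\xi\neq0$, set $\beta(\xi)=\xi_2^2/|\xi|^2$. Laminate the state $(1\pm\alpha,1,\xi)$ with $\omega=\xi/|\xi|$, $s=\mp\alpha$ and $r=|\xi|$. One of the two resulting states has last entry $0$, and the other is $(1\pm\alpha\beta(\xi),1\pm\alpha\beta(\xi),2\xi)$. By \eqref{eq:homogeneity},
\[
 E(1\pm\alpha,1,\xi)\leq\bigl(1\pm\alpha\beta(\xi)\bigr)N(\xi).
\]
Now let $\xi_2\neq0$, and laminate $(1,1,\xi)$ with $\omega=e_1$ and $s=\alpha$. For every $r\in\R$, we get
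\[
 N(\xi)\leq\tfrac12\bigl[(1+\alpha\beta)N\bigr](\xi+re_1)+\tfrac12\bigl[(1-\alpha\beta)N\bigr](\xi-re_1),
\]
with equality at $r=0$. Hence $\partial_1(\beta N)(\xi)=0$ whenever $N$ is differentiable at $\xi$. For almost every $\xi_2\neq0$, the locally Lipschitz function $\xi_1\mapsto N(\xi)/|\xi|^2$ is therefore constant. It is at most $1/|\xi|$, so it vanishes. By continuity, $N=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

It is enough to treat $n=2$. The general case follows by taking the product of both endpoints with a standard Gaussian measure.

\emph{Step 1: the weights.} The function $u_0(y)=\max(0,\min(1,2-4\|y\|_\infty))$ has gradient $\pm4e_1$ or $\pm4e_2$ on each of four open trapezoids, which fill the ring $\{1/4<\|y\|_\infty<1/2\}$ up to a null set. Its gradient vanishes almost everywhere outside them. Let $\varepsilon>0$. On each trapezoid, apply Lemma~\ref{lem:lamination}(i) to the state $(1,1,\nabla u_0)$, whose relaxed energy is zero by Proposition~\ref{prop:vanishing} and \eqref{eq:homogeneity}. Add the four pairs to $(0,u_0)$, and mollify the second function. We obtain $\eta,u\in C_c^\infty(Q)$ with $(1+\partial_{11}\eta,1-\partial_{22}\eta)\in\K$ everywhere and
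\begin{equation}\label{eq:block}
 \eta=0\text{ and }u=1\text{ on }\tfrac18Q,\qquad
 \|\nabla\eta\|_\infty\leq\varepsilon,\qquad
 \int(1+\partial_{11}\eta)|\nabla u|^p\dd y\leq\varepsilon.
\end{equation}
For $k\geq1$, let $Q_k=3ke_1+Q$ and $Q_k'=3ke_1+\frac18Q$. Let $(\eta_k,u_k)$ be the translate to $Q_k$ of such a pair, with a parameter $\varepsilon_k\leq1$ to be chosen below. From now on,
\[
 \eta=\sum_{k\geq1}\eta_k,\qquad w=1+\partial_{11}\eta,\qquad v=1-\partial_{22}\eta.
\]
The squares are disjoint and the sum is locally finite. Thus $\eta$ is smooth and $(w,v)\in\K$ on $\R^2$.

\emph{Step 2: the optimal map.} Define
\[
 P_0(y)=(y_1+\partial_1\eta(y),\ y_2),\qquad P_1(y)=(y_1,\ y_2-\partial_2\eta(y)).
\]
Each of these maps changes a single coordinate, in an increasing way and by at most $1$. They are therefore smooth diffeomorphisms of $\R^2$, with Jacobians $w$ and $v$. Set $T=P_1\circ P_0^{-1}$. With $\phi=(y_1^2-y_2^2)/2+\eta$, define $\Phi$ by $\Phi\circ P_0=y_1\partial_1\phi-\phi$. Then
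\[
 \mathrm d(\Phi\circ P_0)=y_1\,\mathrm d(\partial_1\phi)-\partial_2\phi\,\mathrm dy_2=P_1\cdot\mathrm dP_0,
\]
so $T=\nabla\Phi$. For $\zeta\in\R^2\setminus\{0\}$, the mixed derivatives of $\eta$ cancel in
\[
 (DP_0\,\zeta)\cdot(DP_1\,\zeta)=w\zeta_1^2+v\zeta_2^2>0.
\]
Hence $\Phi$ is convex, and $T$ is the optimal map from $\gamma$ to $\mu_1:=T_\#\gamma$. By a change of variables,
\[
 \frac{\mathrm d\mu_1}{\mathrm d\gamma}\circ P_1=\frac wv\exp\left(\frac{|P_1|^2-|P_0|^2}2\right).
\]
The exponential equals $1$ outside the squares. On $Q_k$, it lies in $[\lambda/\Lambda,\Lambda/\lambda]$ if $\varepsilon_k$ is small enough. We choose $\varepsilon_k$ in this way, which gives $\Lambda^{-1}\gamma\leq\mu_1\leq\Lambda\gamma$. We also require
\begin{equation}\label{eq:eps}
 \varepsilon_k^{1/p}\leq\gamma(Q_k')/k.
\end{equation}

\emph{Step 3: the test functions.} Fix $0<t<1$, and set $\tau=\min(t,1-t)$ and $P_t=(1-t)P_0+tP_1$. This map is the composition of $P_0$ with the gradient of a smooth strongly convex function, so it is a diffeomorphism. By monotonicity of $T$,
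\[
 |P_t(y)-P_t(y')|^2\geq(1-t)^2|P_0(y)-P_0(y')|^2+t^2|P_1(y)-P_1(y')|^2\geq\tau^2|y-y'|^2.
\]
The last inequality holds because $y_2$ is a coordinate of $P_0$ and $y_1$ is a coordinate of $P_1$. Consequently, $F_k=u_k\circ P_t^{-1}$ belongs to $C_c^\infty(\R^2)$ and satisfies $|\nabla F_k|\circ P_t\leq\tau^{-1}|\nabla u_k|$.

The measure $\mu_t$ is the image under $P_t$ of the density $(2\pi)^{-1}e^{-|P_0|^2/2}\,w$, which is at most $w$. For $1\leq q\leq p$, H\"older's inequality and \eqref{eq:block} give
\[
 \int|\nabla F_k|^q\dd\mu_t
 \leq\left(\tau^{-p}\int w|\nabla u_k|^p\dd y\right)^{q/p}
 \leq\tau^{-q}\varepsilon_k^{1/p}.
\]
On the other hand, $\eta$ vanishes on $Q_k'$ and on the half-plane $\{y_1<0\}$, where $u_k$ equals $1$ and $0$ respectively. Thus $F_k=1$ on a set of $\mu_t$-measure $\gamma(Q_k')\leq1/2$, and $F_k=0$ on a set of $\mu_t$-measure $1/2$. It follows that
\[
 \inf_{c\in\R}\int|F_k-c|^q\dd\mu_t\geq2^{-q}\gamma(Q_k').
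\]
By \eqref{eq:eps}, $\mathsf C_q(\mu_t)\geq(\tau/2)^qk$ for every $k$, so $\mathsf C_q(\mu_t)=\infty$. The assertion on $\mathsf T_2$ follows from $2C_P\leq\mathsf T_2$.\qed

\begin{remark}
The failure in Theorem~\ref{thm:counter} occurs at small entropy only. Suppose that $\mu_i\leq\Lambda\sigma_i$, where $\sigma_i$ is $\kappa_i$-strongly log-concave. Given $\nu$ with $H=\Ent(\nu\mid\mu_t)<\infty$, take $\pi$ and $\rho$ as in the proof of Theorem~\ref{thm:main}, and couple them by \eqref{eq:coupling}. Let $U_i$ be the image of $B_i$ under the optimal map onto $\sigma_i$. Lemma~\ref{lem:two-map} gives
\[
 \E|X_i-U_i|^2\leq\frac2{\kappa_i}\log\Lambda,
 \qquad
 \E|Y_i-U_i|^2\leq\frac2{\kappa_i}(H+\log\Lambda).
\]
Therefore
\[
 W_2(\mu_t,\nu)\leq\sqrt2\,c_t\left(\sqrt H+2\sqrt{\log\Lambda}\right).
\]
So \eqref{eq:GMW} survives bounded perturbations up to an additive constant. For $\Lambda\geq64$, Theorem~\ref{thm:counter} shows that this constant cannot be removed, however much the coefficient of $\sqrt H$ is increased.
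\end{remark}

\end{document}
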